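# A short proof of the portfolio compression theorem for an incomplete market

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Dokuchaev and Haussmann on optimal investment in at most $m$ out of $n$ stocks. The utility need not be concave or continuous. The proof makes the state-price density of a competing portfolio log-normal by means of one independent normal variable, and then takes the expectation of a pointwise inequality. It also shows that the market coefficients need not be independent of the driving Wiener process. Two details of the original statement require correction, and we give a counterexample for each.

## 1 Introduction

This paper revisits the problem of maximizing the expected utility of terminal wealth, which originates with Merton (1969), for an investor who may hold only $m$ of the $n$ available stocks at a time. Dokuchaev and Haussmann (2001), cited below as DH, called this portfolio compression. To each rule $I$ for selecting stocks they attached $R_I$, the time integral of the squared market price of risk of the selected stocks. Their main result, Theorem 6.1, says that a selection with larger $R_I$ is strictly better, provided that the utility is logarithmic or the larger $R_I$ is non-random. It also gives the winning strategy explicitly.

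The proof in DH first solves the unconstrained problem. This takes a replication lemma with a truncation argument, a static optimization problem, and a uniqueness argument based on backward stochastic equations. The solution is then applied in two auxiliary markets. One of them has an extra stock whose drift depends on $R_I$. Since $R_I$ is known only at the final time, the filtration has to be enlarged, and the coefficients are assumed independent of the Wiener process.

We know of no other proof. The related mutual fund theorems of Schachermayer, Sîrbu and Taflin (2009), for smooth concave utilities, and of Dokuchaev (2009), for near-optimal strategies, concern a fixed set of stocks.

Our observation is that the missing variance can be supplied after trading has ended, by a single normal variable which is never traded. The comparison of two selections then reduces to the pointwise inequality (7.4), and strictness is read off from its equality case. No auxiliary optimization problem is solved, no filtration is enlarged, and no backward equation appears. The same normal variable replaces the truncation argument in the replication step. The unconstrained problem becomes a special case, and the independence assumption disappears.

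The ingredients are not new. Filling the gap in variance with independent noise is the idea behind the extra stock of DH; compare the fictitious completion of Karatzas, Lehoczky, Shreve and Xu (1991). The pointwise inequality is that of the martingale method, see Cox and Huang (1989). Lemma 7.1, which we prove directly, is an elementary form of the Dambis–Dubins–Schwarz theorem (Revuz and Yor (1999), Chapter V), and is close in spirit to the comparison theorem of Hajek (1985). Hedging on the clock of quadratic variation was studied by Bick (1995).

Read literally, Theorem 6.1 of DH is false for two reasons. First, the printed budget constraint admits doubling strategies. We prove the theorem under the constraint that the proof in DH actually uses, and also for all strategies whose normalized wealth is a martingale under the original pricing measure. Second, strictness fails when the optimal strategy is to hold no stocks at all. We identify this exception exactly.

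Sections two and three describe the market and the problem, and Section four gives the strategy. The results for $m=n$ and $m<n$ are in Sections five and six, the latter with the counterexamples. All proofs are collected in the Appendix.

## 2 The Model and Definitions

Let $(\Omega,\mathcal F,\mathbf P)$ be a probability space with a completed filtration $\{\mathcal F_t\}_{0\le t\le T}$ and an $n$-dimensional $\mathcal F_t$-Wiener process $w$. The bond and the stocks have prices

$$B(t)=\exp\int_0^t r(s)\,ds,\qquad dS_i(t)=S_i(t)\Big(a_i(t)\,dt+\sum_{j=1}^n\sigma_{ij}(t)\,dw_j(t)\Big).$$

The coefficients $r,a,\sigma$ are bounded, measurable and adapted, and $\sigma\sigma^\top$ is uniformly positive definite. Set

$$\widetilde a\triangleq a-(r,\dots,r)^\top,\qquad \theta\triangleq\sigma^{-1}\widetilde a,\qquad w_*(t)\triangleq w(t)+\int_0^t\theta\,ds.$$

A self-financing investor who starts with $X_0>0$ and keeps the amount $\pi_i(t)$ in stock $i$ has the normalized (discounted) wealth

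$$\widetilde X(t,\pi)=X_0+\int_0^tB^{-1}\pi^\top\sigma\,dw_*. \tag{2.1}$$

A *selection* is a measurable adapted process $I$ whose values are subsets of $\{1,\dots,n\}$. Let $L_I(t)\triangleq\{x\in\mathbf R^n: x_i=0\text{ for }i\notin I(t)\}$, and let $\theta_I(t)$ be the orthogonal projection of $\theta(t)$ onto $\sigma(t)^\top L_I(t)$. Thus $\theta_I=\sigma^\top q_I$, where $q_I\in L_I$ solves $(\sigma\sigma^\top q_I)_i=\widetilde a_i$ for $i\in I$. In the notation of DH, $q_I=Q\widetilde a_I$ and $\theta_I=\sigma^{-1}\widetilde a_I$.

The process $\theta_I$ is bounded. Define

$$A_I(t)\triangleq\int_0^t|\theta_I|^2ds,\qquad R_I\triangleq A_I(T),\qquad \mathcal Z_I(t)\triangleq\exp\Big(\int_0^t\theta_I^\top dw+\tfrac12A_I(t)\Big),$$

and the probability measure $d\mathbf P_{*I}\triangleq\mathcal Z_I(T)^{-1}d\mathbf P$, with expectation $\mathbf E_{*I}$. For the *full selection* $I\equiv\{1,\dots,n\}$ we omit the subscript $I$.

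Since $\theta_I^\top\theta=|\theta_I|^2$, we have

$$N_I(t)\triangleq\int_0^t\theta_I^\top dw_*=\int_0^t\theta_I^\top(dw+\theta_I\,ds).$$

By Girsanov's theorem, $N_I$ is therefore a continuous martingale with quadratic variation $A_I$ under both $\mathbf P_*$ and $\mathbf P_{*I}$. Moreover,

$$\mathcal Z_I=\exp(N_I-\tfrac12A_I),\qquad d\mathcal Z_I=\mathcal Z_I\,q_I^\top\sigma\,dw_*. \tag{2.2}$$

**Definition 2.1** *An $I$-strategy is a measurable adapted process $\pi(t)\in L_I(t)$ such that, for some stopping times $T_k\uparrow T$, almost surely $\int_0^{T_k}|\pi|^2dt<\infty$ and the limit $\widetilde X(T,\pi)\triangleq\lim_k\widetilde X(T_k,\pi)$ exists. It is admissible if*

$$\mathbf E_{*I}\widetilde X(T,\pi)=X_0. \tag{2.3}$$

*Remark 2.1.* Definition 2.2 of DH has $\mathbf E_*$ in place of $\mathbf E_{*I}$, which makes no difference for the full selection. The proof of their Theorem 6.1, however, treats an $I$-strategy as admissible in an auxiliary market, and there the budget constraint is exactly (2.3). Proposition 6.1 and Example 6.1 below deal with the printed version.

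## 3 Problem statement

Let $\widehat D\subset\mathbf R$ be a Borel set containing $X_0$, and let $U:\widehat D\to\mathbf R\cup\{-\infty\}$ be a Borel function with $U(X_0)>-\infty$. We consider only strategies with $\widetilde X(T,\pi)\in\widehat D$ a.s., and put

$$\mathcal J(\pi)\triangleq\mathbf EU(\widetilde X(T,\pi)).$$

This is taken to be $-\infty$ if the negative part is not integrable. Given a family $\mathcal I_m$ of selections with at most $m$ elements, the problem is:

$$\text{Maximize }\ \mathcal J(\pi)\ \text{ over all }I\in\mathcal I_m\text{ and all admissible }I\text{-strategies }\pi. \tag{3.1}$$

Fix $\hat I\in\mathcal I_m$, and write $\hat q,\hat A,\hat N,\hat{\mathcal Z}$ for the corresponding processes. We assume that one of the next two conditions holds.

**Condition 3.1** *$\widehat D=[0,\infty)$ and $U(x)=\log x$. In this case we put $\lambda\triangleq1/X_0$ and $f(z)\triangleq X_0z$.*

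**Condition 3.2** *$R_{\hat I}$ is a constant $\rho$, and there are $\lambda\in\mathbf R$ and a piecewise continuous function $f:(0,\infty)\to\widehat D$ such that:*

(a) *for every $z>0$ the point $f(z)$ maximizes $U(x)-\lambda x/z$ over $x\in\widehat D$, and for a.e. $z$ it is the only maximizer;*

(b) *$|f(z)|\le C\exp(c_0\log^2z)$ for some constants $C,c_0>0$ with $2c_0\rho<1$;*

(c) *$\mathbf E_{*\hat I}f(\hat{\mathcal Z}(T))=X_0$.*

*Remark 3.1.* These conditions cover cases (i) and (ii) of Theorem 6.1 in DH. Items (a)–(c) are their Conditions 3.1 and 6.1, with $f=F(\cdot,\lambda_{\hat I})$, imposed for the single selection $\hat I$. We do not use their assumptions on the other selections, on independence, or on the growth of $U^+$.

## 4 Replicating the optimal claim

Under Condition 3.1, set $\hat\pi\triangleq X_0B\hat{\mathcal Z}\hat q$. Under Condition 3.2, let $G$ be a standard normal variable and define

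$$h(z,v)\triangleq\mathbf Ef\big(ze^{\sqrt v\,G-v/2}\big),\qquad z>0,\quad 0\le v<1/(2c_0).$$

Then set

$$\hat\pi(t)\triangleq B(t)\,h_z\big(\hat{\mathcal Z}(t),\rho-\hat A(t)\big)\,\hat{\mathcal Z}(t)\,\hat q(t) \tag{4.1}$$

while $\hat A(t)<\rho$, and $\hat\pi(t)\triangleq0$ afterwards, when $\hat q=0$ a.e. This is the strategy $\pi_{\hat I}$ of DH: their function $H(z,t)$ is $h(z,\rho(1-t/T))$, and their time change is $T\hat A(t)/\rho$.

**Lemma 4.1** *The process $\hat\pi$ is an $\hat I$-strategy, and $\widetilde X(T,\hat\pi)=f(\hat{\mathcal Z}(T))$. Its normalized wealth is a martingale on $[0,T]$ under both $\mathbf P_*$ and $\mathbf P_{*\hat I}$.*

In particular, $\hat\pi$ satisfies both (2.3) and the budget constraint printed in DH.

## 5 Optimal strategy for $m=n$

The next result corresponds to Theorem 5.1 of DH. We obtain it as a special case of Theorem 6.1.

**Theorem 5.1** *Let $\hat I$ be the full selection, and assume Condition 3.1 or 3.2. Then $\hat\pi$ maximizes $\mathcal J$ over the admissible $\hat I$-strategies.*

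*If Condition 3.2 holds with $\rho=0$, suppose also that the maximizer in (a) is unique at $z=1$. Then every optimal $\hat I$-strategy has terminal normalized wealth $f(\mathcal Z(T))$. Up to a $dt\times d\mathbf P$-null set, $\hat\pi$ is the only one whose normalized wealth is a $\mathbf P_*$-martingale.*

Both provisos on uniqueness are needed. If $\theta\equiv0$ and $U(x)=x$ on $\widehat D=[0,2X_0]$, then every admissible strategy is optimal. For the martingale proviso, see Example 6.1.

## 6 Optimal strategies for $m<n$

As in DH, $\hat I$ *dominates* $I$ if $R_I\le R_{\hat I}$ a.s. and $\mathbf P(R_I<R_{\hat I})>0$. The following theorem holds for every $m\le n$.

**Theorem 6.1** *Assume Condition 3.1 or 3.2. Then $\hat\pi$ is an admissible $\hat I$-strategy, and $\mathcal J(\hat\pi)$ is finite. If $R_I\le R_{\hat I}$ a.s., then every admissible $I$-strategy $\pi$ satisfies*

$$\mathcal J(\pi)\le\mathcal J(\hat\pi). \tag{6.1}$$

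*If $\hat I$ dominates $I$, then the inequality is strict, except when $\hat\pi\equiv0$ and $\widetilde X(T,\pi)=X_0$ a.s.*

Hence $\hat\pi$ solves (3.1) whenever $R_{\hat I}\ge R_I$ a.s. for all $I\in\mathcal I_m$.

The next proposition is not used in the proof of the theorem. It shows that admissibility may instead be defined by $\mathbf P_*$ alone.

**Proposition 6.1** *Theorem 6.1 remains true if the requirement (2.3) on $\pi$ is replaced by the requirement that $\widetilde X(\cdot,\pi)$ be a $\mathbf P_*$-martingale on $[0,T]$.*

This covers every strategy with $\mathbf E_*\int_0^T|\pi|^2dt<\infty$. It also covers every strategy that is admissible in the printed sense of DH and has normalized wealth bounded below, because a supermartingale with constant mean is a martingale.

We now show that the two corrections cannot be avoided.

*Example 6.1 (the printed budget constraint is too weak).* Take $n=2$, $m=1$, $T=2$, $r=0$, $U=\log$, and let $\sigma$ be the identity matrix. Let $a(t)=(1,2)^\top$ for $t\le1$ and $a(t)=0$ afterwards. For $I\equiv\{1\}$ and $\hat I\equiv\{2\}$ we have $R_I=1$ and $R_{\hat I}=4$, while $R=5$.

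We use the usual doubling strategy, cf. Karatzas and Shreve (1998), Chapter 1. Hold no stocks before time 1. Then keep the amount $(2-t)^{-1/2}$ in the first stock until the wealth first equals $\xi\triangleq X_0\mathcal Z(1)$, and stop. Before stopping, the gain is a Wiener process, independent of $\mathcal F_1$, run on the clock $-\log(2-t)$. So the level $\xi$ is reached before time 2 almost surely.

This $I$-strategy $\pi$ satisfies $\mathbf E_*\widetilde X(T,\pi)=X_0$, and yet

$$\mathcal J(\pi)=\log X_0+\tfrac52>\log X_0+2=\mathcal J(\hat\pi).$$

The same $\pi$ is also a second optimal strategy for the full selection.

*Example 6.2 (the exception to strictness occurs).* In the same market take $\widehat D=\mathbf R$ and $U(x)=2X_0x-x^2$. All hypotheses of Theorem 6.1(ii) in DH hold, with $\lambda=0$ and $f\equiv X_0$. But then $\hat\pi\equiv0$, which is also an $I$-strategy.

## 7 Appendix: Proofs

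We realize $G$ on a product extension of $\Omega$. It is then standard normal and independent of $\mathcal F$ under each of the measures above.

**Lemma 7.1** *Let $M$ be a continuous local martingale with $M(0)=0$ and $\langle M\rangle(T)\le K$, where $K$ is a constant. Then*

$$\Gamma\triangleq M(T)+\sqrt{K-\langle M\rangle(T)}\;G$$

*is normal with mean $0$ and variance $K$.*

*Proof.* For real $s$, the local martingale $\mathcal E_s\triangleq\exp(isM+\frac12s^2\langle M\rangle)$ is bounded, so $\mathbf E\mathcal E_s(T)=1$. Integrating out $G$ gives

$$\mathbf E\{e^{is\Gamma}\mid\mathcal F\}=e^{-s^2K/2}\,\mathcal E_s(T). \tag{7.1}$$

Hence $\mathbf Ee^{is\Gamma}=e^{-s^2K/2}$. □

*Proof of Lemma 4.1.* Under Condition 3.1, (2.1) and (2.2) give $\widetilde X(\cdot,\hat\pi)=X_0\hat{\mathcal Z}$. This is a martingale under both measures because $\hat A$ is bounded.

Assume Condition 3.2. Put $x(t)\triangleq h(\hat{\mathcal Z}(t),\rho-\hat A(t))$, and let $\mathbf Q$ be either $\mathbf P_*$ or $\mathbf P_{*\hat I}$. Given a stopping time $\tau\le T$, apply Lemma 7.1 under $\mathbf Q$ to $M=\hat N(\cdot\wedge\tau)$, with $K=\rho$. By (2.2) and the definition of $h$,

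$$x(\tau)=\mathbf E_{\mathbf Q}\{f(e^{\Gamma-\rho/2})\mid\mathcal F\},$$

where the integrand is integrable by (b). So $\mathbf E_{\mathbf Q}x(\tau)=h(1,\rho)=x(0)$ for every $\tau$, and $x$ is a $\mathbf Q$-martingale. Since $x(T)=f(\hat{\mathcal Z}(T))$, (c) gives $x(0)=X_0$.

It remains to show that $x$ is the normalized wealth of $\hat\pi$. This is clear if $\rho=0$, so let $\rho>0$. By (b), we may differentiate the Gaussian kernel under the integral sign. Thus $h$ is smooth for $0<v<1/(2c_0)$ and satisfies $h_v=\frac12z^2h_{zz}$ there. Before the time $\tau_0\triangleq\min\{t:\hat A(t)=\rho\}$, Itô's formula and (2.2) give

$$dx=h_z\,d\hat{\mathcal Z}=B^{-1}\hat\pi^\top\sigma\,dw_*. \tag{7.2}$$

On $[\tau_0,T]$ both $\hat{\mathcal Z}$ and $x$ are constant.

By (b) and dominated convergence, $h(z,v)\to f(z_0)$ as $(z,v)\to(z_0,0)$ whenever $f$ is continuous at $z_0$. The variable $\hat{\mathcal Z}(\tau_0)=\hat{\mathcal Z}(T)$ is log-normal by Lemma 7.1, so it is a.s. such a point. Hence $x$ is a continuous martingale on all of $[0,T]$, and its quadratic variation is finite. By (7.2), $\int_0^T|\hat\pi|^2dt<\infty$ a.s., and by continuity $x=\widetilde X(\cdot,\hat\pi)$ on $[0,T]$. □

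*Proof of Theorem 6.1.* Lemma 4.1 shows that $\hat\pi$ is admissible. Write $\xi\triangleq\widetilde X(T,\pi)$.

Assume first Condition 3.1. The variable $u\triangleq\xi/(X_0\mathcal Z_I(T))$ has mean 1 by (2.3), and $\log u\le u-1$. Therefore

$$\mathcal J(\pi)\le\log X_0+\tfrac12\mathbf ER_I\le\log X_0+\tfrac12\mathbf ER_{\hat I}=\mathcal J(\hat\pi).$$

The first inequality is strict unless $u=1$ a.s. The second is strict if $\hat I$ dominates $I$.

Now assume Condition 3.2. Put

$$\delta\triangleq\rho-R_I\ge0,\qquad Y\triangleq\mathcal Z_I(T)\,e^{\sqrt\delta\,G+\delta/2}.$$

Apply Lemma 7.1 under $\mathbf P$, with $K=\rho$, to $\int\theta_I^\top dw$ and to $\int\theta_{\hat I}^\top dw$. It shows that $\log Y$ and $\log\hat{\mathcal Z}(T)$ are both normal with mean $\rho/2$ and variance $\rho$. Consequently,

$$\mathbf EU(f(Y))=\mathcal J(\hat\pi),\qquad \mathbf E\frac{f(Y)}Y=X_0,\qquad \mathbf E\frac\xi Y=\mathbf E_{*I}\xi=X_0. \tag{7.3}$$

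The first two identities follow from the equality of laws, Lemma 4.1 and (c). The third follows by integrating out $G$.

These expectations are finite. Indeed, $f(Y)$ and $f(Y)/Y$ are integrable by (b), and (a), used at $z=Y$ and at $z=1$, gives

$$U(X_0)+\lambda\frac{f(Y)-X_0}{Y}\le U(f(Y))\le U(f(1))+\lambda\big(f(Y)-f(1)\big).$$

By (a),

$$U(\xi)-\lambda\frac\xi Y\ \le\ U(f(Y))-\lambda\frac{f(Y)}Y. \tag{7.4}$$

Taking expectations and using (7.3), we obtain (6.1).

Suppose that $\hat I$ dominates $I$, so that $\rho>0$, and that equality holds in (6.1). Then (7.4) is a.s. an equality. Since $Y$ has a density, the uniqueness in (a) gives $\xi=f(Y)$ a.s. By Fubini's theorem, there is an $\omega$ with $\delta(\omega)>0$ such that

$$f\big(\mathcal Z_I(T,\omega)\,e^{\sqrt{\delta(\omega)}\,g+\delta(\omega)/2}\big)=\xi(\omega)\quad\text{for a.e. }g\in\mathbf R.$$

Thus $f$ is a.e. constant on $(0,\infty)$, and by (c) the constant is $X_0$. Hence $\xi=X_0$ a.s., and $\hat\pi\equiv0$ by (4.1). □

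*Proof of Theorem 5.1.* Take $I=\hat I$ in the preceding proof. This gives optimality.

Suppose that $\pi$ is also optimal. Under Condition 3.1 we get $u=1$ a.s. Under Condition 3.2 we get equality in (7.4), where $Y=\mathcal Z(T)$ has a density if $\rho>0$ and equals 1 if $\rho=0$. In each case $\xi=f(\mathcal Z(T))$ a.s. Two $\mathbf P_*$-martingales with the same terminal value coincide, and then so do their integrands in (2.1). □

*Proof of Proposition 6.1.* Let $\xi\triangleq\widetilde X(T,\pi)$ and $M\triangleq\int(\theta-\theta_I)^\top dw_*$. Choose a constant $K\ge\langle M\rangle(T)$, and take $\Gamma$ and $\mathcal E_s$ as in Lemma 7.1, under $\mathbf P_*$. Since $\theta-\theta_I$ is orthogonal to both $\theta_I$ and $\sigma^\top\pi$, we have

$$\frac{d\mathbf P_{*I}}{d\mathbf P_*}=e^{M(T)-\langle M\rangle(T)/2}=\mathbf E_*\{e^{\Gamma-K/2}\mid\mathcal F\},\qquad \langle\widetilde X(\cdot,\pi),M\rangle=0.$$

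So $\widetilde X\mathcal E_s$, stopped at any $T_k$, is a local martingale. The values of $\widetilde X\mathcal E_s$ at stopping times are uniformly integrable, because $\widetilde X$ is a martingale on $[0,T]$ and $\mathcal E_s$ is bounded. Hence $\mathbf E_*\xi\mathcal E_s(T)=X_0$.

By (7.1), $\mathbf E_*(\xi-X_0)e^{is\Gamma}=0$ for all real $s$. Uniqueness of Fourier transforms gives $\mathbf E_*\{\xi^+\mid\Gamma\}=X_0+\mathbf E_*\{\xi^-\mid\Gamma\}$. Multiplying by $e^{\Gamma-K/2}$ and taking expectations, we find

$$\mathbf E_{*I}\xi^+=X_0+\mathbf E_{*I}\xi^-, \tag{7.5}$$

where both sides may be infinite.

If $\mathcal J(\pi)=-\infty$, there is nothing to prove. Otherwise $\mathbf E_{*I}(\lambda\xi)^-<\infty$. Under Condition 3.1 this holds because $\lambda\xi\ge0$. Under Condition 3.2 it holds because (7.4) bounds $\lambda\xi/Y$ from below by an integrable variable.

Together with (7.5), this gives $\mathbf E_{*I}(\lambda\xi)=\lambda X_0$, an identity which is trivial if $\lambda=0$. It is the only consequence of (2.3) needed in the proof of Theorem 6.1. □
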